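\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,paralist,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}{\operatorname{avg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Stability of Einstein metrics with the optimal weight]
{Stability of almost hyperbolic Einstein metrics with the optimal weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
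We show that a complete $n$-manifold with sectional curvature close to $-1$ carries a nearby
Einstein metric, provided that the error in the Einstein equation is small in an integral norm with
weight $e^{-(n-1-\delta)r}$, normalized by the volume of unit balls. Earlier results required the
exponent $2\sqrt{n-2}$ in place of $n-1$. We prove that both the exponent $n-1$ and the normalization
are optimal. No bound on the volume, the injectivity radius or the derivatives of the curvature is
needed, and a variant of the theorem allows for cusps in every dimension $n\geq3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}
A metric which almost solves the Einstein equation can often be corrected to an exact solution.
In negative curvature this rests on the spectral gap of the linearized equation, found by Koiso
\cite{Koi78}. Such corrections produce Einstein metrics on Dehn fillings \cite{And06,Bam12} and on
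branched covers of hyperbolic manifolds \cite{FP20,HJ24}. It is natural to ask how large the error
may be if nothing is known about the size of the manifold.

For a Riemannian $n$-manifold $(M,\bar g)$ put
\[
 E=\Ric(\bar g)+(n-1)\bar g,\qquad r_x=d(x,\cdot),\qquad v(x)=\vol\, B(x,1).
\]
Following an unpublished manuscript of Tian \cite{Tian}, Hamenst\"adt and J\"ackel
\cite[Theorem 1]{HJ22} found an Einstein metric near $\bar g$ when $M$ is closed,
$|\sec+1|\leq\eps$, $\inj\geq1$, $\nabla\Ric$ is bounded, and
\[
 \int_M e^{-(2\sqrt{n-2}-\delta)r_x}|E|^2\,d\vol\leq\eps^2\quad\text{for all }x\in M.
\]
Here $\delta>0$ is arbitrary and $\eps$ is small, independently of the volume. For $n=3$ they
replaced the bound on the injectivity radius by exponential decay conditions in the thin part
\cite[Theorem 2]{HJ22}, which were later relaxed in \cite{Jac23}. They expected similar results
in all dimensions and for infinite volume. For closed manifolds of dimension $n\geq4$, J\"ackel
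\cite[Theorem 1.1]{Jac25} removed the bound on the injectivity radius, assuming that the thin part is
exactly hyperbolic and that the unweighted $L^2$-norm of $E$ is small.

The number $2\sqrt{n-2}$ is the limit of what Koiso's $L^2$-gap yields. For $n\geq4$ it is smaller
than the volume growth rate $n-1$ of hyperbolic space. Our first result reaches that rate.

\begin{theorem}[Stability of Einstein metrics]\label{main}
For $n\geq3$ and $\alpha\in(0,1)$ there are constants $c,C>0$ for which the following holds. Let
$\delta\in(0,1]$ and $\eps\leq c\delta^2$, and let $(M,\bar g)$ be a complete Riemannian $n$-manifold such that
\begin{enumerate}[i)]
\item $|\sec_{\bar g}+1|\leq\eps$;
\item for all $x\in M$,
\begin{equation}\label{hyp}
 \frac1{v(x)}\int_M e^{-(n-1-\delta)r_x}|E|^2\,d\vol\leq\eps^2 .
\end{equation}
\end{enumerate}
Then $M$ carries a metric $g_0$ with $\Ric(g_0)=-(n-1)g_0$ and
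\[
 \|g_0-\bar g\|_{C^{1,\alpha}}\leq C\eps/\delta,\qquad |\sec_{g_0}+1|\leq C\eps/\delta .
\]
If in addition $|\nabla\Ric(\bar g)|\leq\Lambda$, then
$\|g_0-\bar g\|_{C^{2,\alpha}}\leq C'(n,\alpha,\delta,\Lambda)\,\eps^{1-\alpha}$.
\end{theorem}

The volume of $M$ may be infinite. If $\inj\geq1$, then $v$ is bounded from below, and we recover the
existence statement of \cite[Theorem 1]{HJ22} with the larger exponent. For pinched metrics the
theorem also contains \cite[Theorem 1.1]{Jac25}. Indeed, in that setting $E$ vanishes on the thin part, and
$v(x)^{-1}\leq Ce^{(n-2)d(x,M_{\rm thick})}$ by \cite[Proposition 3.1]{Jac25}. J\"ackel's theorem
applies to negatively curved metrics which are not pinched as well, and we do not treat those.

Condition \eqref{hyp} cannot be weakened by taking $\delta=0$, nor by lowering the power of $v(x)$.

\begin{theorem}[Optimality]\label{sharp}
For $n\geq3$ and $\alpha\in(0,1)$ there is $c_0>0$ such that for all $\eps>0$ and $\tau\in[0,1)$, each of
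the conditions a), b) below is met by a closed $n$-manifold $(M,\bar g)$ with $|\sec+1|\leq\eps$ and
$|\nabla\Ric|\leq\eps$ on which every metric $g_0$ with $\Ric(g_0)=-(n-1)g_0$ satisfies
$\|g_0-\bar g\|_{C^{1,\alpha}}\geq c_0$.
\begin{enumerate}[a)]
\item $\inj\geq1$, and $\int_Me^{-(n-1)r_x}|E|^2\,d\vol\leq\eps^2$ for all $x$.
\item $\int_M|E|^2\,d\vol\leq\eps^2$, and
$v(x)^{-\tau}\int_Me^{-(n-1-\delta)r_x}|E|^2\,d\vol\leq\eps^2$ for all $x$, where $\delta=(1-\tau)/2$.
\end{enumerate}
\end{theorem}

Part b) extends the three-dimensional examples of \cite[Proposition 6.1]{HJ22}. It shows that also for
$n\geq4$, hyperbolicity of the thin part in \cite[Theorem 1.1]{Jac25} cannot be replaced by pinching.
This point was left open there.

In a cusp, $v$ decays at the critical rate $n-1$. Hence \eqref{hyp} is too restrictive there, and also in the long
Margulis tubes of dimension three. We call such a region an \emph{$(\eps,D)$-neck} if its cross
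sections have diameter at most $D$ and its metric differs from a hyperbolic cusp metric by a summable
error. Definition \ref{neck} makes this precise.

\begin{theorem}[Stability in the presence of cusps and tubes]\label{cusps}
For $n\geq3$, $\alpha\in(0,1)$, $\delta\in(0,1]$ and $D\geq1$ there are $\eps_0,C>0$ for which the
following holds. Let $(M,\bar g)$ be a complete $n$-manifold with $|\sec+1|\leq\eps\leq\eps_0$, together
with a family of disjoint $(\eps,D)$-necks. Assume \eqref{hyp} for all $x$ outside the interiors of the
necks. Then the conclusions of Theorem \ref{main} hold, with $C\eps$ in place of $C\eps/\delta$ and with $C'$
depending also on $D$.
\end{theorem}

This is a version of \cite[Theorem 2]{HJ22} for all dimensions. For $n=3$, the curvature decay assumed
there makes the long components of the so-called small part into necks, with exponentially small errors
\cite[Propositions 8.1 and 8.2]{HJ22}. We do not address the estimates of \cite{HJ22} on the decay of
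$g_0-\bar g$ away from the support of $E$.

The explicit dependence on $\delta$ in Theorem \ref{main} has a consequence which involves no integral
hypothesis.

\begin{corollary}[Logarithmic pinching]\label{logcor}
For $n\geq3$ there is $c>0$ such that every closed $n$-manifold with
\[
 |\sec+1|\leq c\,\Theta^{-5/2},\qquad \Theta=1+\log\frac{\vol(M)}{\min_M v},
\]
admits an Einstein metric of negative sectional curvature.
\end{corollary}

We do not know whether a pinching constant depending only on $n$ would suffice. By Theorem
\ref{sharp}, the Einstein metric could then not be found near the given metric in general.

\subsection{Organization of the article and outline of the proofs}
As in \cite{Tian,HJ22}, we invert the linearized Einstein operator $L$ in a norm which combines local
bounds with weighted integrals. The new ingredient is the weighted estimate of Section \ref{integral}.
It is an estimate in $L^p$, with $p$ of order $n^2/4$. We add Koiso's divergence identity and the Hessian comparison
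theorem to the Bochner formula for $|h|^p$. The coefficients are chosen so that equality holds, at the exponent $n-1$,
for the bounded solutions of $Lh=0$ which deform the flat metric on a horosphere. The use of a vector
field of large divergence goes back to McKean \cite{McK70}. That such solutions should persist only where the
volume grows at the full rate was suggested by Sullivan's rigidity theorem \cite{Sul81}, which is not used in the proofs.

Section \ref{setup} contains the preliminaries. We invert $L$ in Section \ref{invert}, and we prove Theorem
\ref{main} and Corollary \ref{logcor} in Section \ref{pinching}. The examples of Section \ref{counter}
use the slow warping of \cite{GT87} and \cite[Section 6]{HJ22}. Section \ref{necks} proves Theorem
\ref{cusps}. There we combine the weighted estimate with the averaging method and the trivial Einstein
variations of Bamler \cite{Bam12}, which also underlie \cite[Section 9]{HJ22}.

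\section{The basic set-up}\label{setup}

\subsection{Notation}
Manifolds are connected, and the metric $\bar g$ is smooth and complete with $|\sec+1|\leq\eps$, where $\eps$ is small.
Norms and derivatives refer to $\bar g$. We write $A\lesssim B$ if $A\leq CB$ with $C=C(n,\alpha)$, and $\av_\Omega$
denotes the mean value over $\Omega$. We put
\[
 m=n-1,\quad a=m-\delta,\quad b=\sqrt{1+\eps},\quad |h|_{C^2}=|h|+|\nabla h|+|\nabla^2h| .
\]
We fix the parameters
\begin{equation}\label{param}
 \theta=\begin{cases}4/(n+1)&n=3,4\\ 4/n&n\geq5\end{cases},\qquad
 \kappa=(n+1)\theta-4,\qquad p=\frac m\theta,\qquad q=\max\Big\{p,\frac n{1-\alpha}\Big\}.
\end{equation}
Thus $\kappa=0$ for $n=3,4$, and $\kappa=\theta$ for $n\geq5$. We have $p=2$ for $n=3$, and $p>3$ otherwise.

By the Bishop--Gromov inequality, the volume is locally doubling and
\begin{equation}\label{BG}
 \vol\,B(x,t)\lesssim e^{mbt}v(x),\qquad v(y)\lesssim e^{mb\,d(x,y)}v(x).
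\end{equation}

\subsection{The Einstein operator}
Let $\beta=-\dv+\frac12d\tr$ be the Bianchi operator of $\bar g$. For a metric $g$, let $B$ be the vector field
which is $g$-dual to $\beta(g)$. The \emph{Einstein operator} \cite{Biq00,And06} is
\[
 \Phi(g)=\Ric(g)+mg+\tfrac12\mathcal L_Bg .
\]
Its linearization at $\bar g$ is $\frac12L$, where $L=\Delta_L+2m$ and $\Delta_L$ is the Lichnerowicz
Laplacian. Both $\Ric(g)-\Ric(\bar g)$ and $B$ can be expressed through the difference of the two Levi-Civita
connections. Therefore
\begin{equation}\label{Q}
 \Phi(\bar g+h)=E+\tfrac12Lh+Q(h),\qquad Q(h)=A_1(h)\nabla^2h+A_2(h)(\nabla h,\nabla h),
\end{equation}
with universal coefficients $A_1,A_2$ which are smooth near $h=0$, and $A_1(0)=0$.

Let $A$ be the difference between the curvature tensor and the algebraic curvature tensor of constant curvature $-1$.
Then $|A|\lesssim\eps$, and
\begin{equation}\label{Lform}
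 Lh=\nabla^*\nabla h-2h+2(\tr h)\bar g+A*h .
\end{equation}
The operator $L$ preserves trace-free tensors, and $L(u\bar g)=(\nabla^*\nabla u+2mu)\bar g$.

The next lemma is a variant of \cite[Lemma 2.1]{And06} which needs no pointwise bound on $\Ric(g)$.

\begin{lem}\label{detect}
If $g=\bar g+h$ is smooth, $\|h\|_{C^1}$ is sufficiently small and $\Phi(g)=0$, then $\Ric(g)=-mg$.
\end{lem}

\begin{proof}
We compute with respect to $g$. The Bianchi operator of $g$, applied to $\Phi(g)=0$, gives $\nabla^*\nabla B=\Ric(B)$.
Moreover $\Ric(B,B)=-m|B|^2-\la\nabla_BB,B\ra$. As $|B|\leq1$,
\[
 \tfrac12\tr\nabla^2|B|^2=|\nabla B|^2+m|B|^2+\la\nabla_BB,B\ra\geq m|B|^2-\tfrac14|B|^4\geq|B|^2 .
\]
Omori's maximum principle \cite{Omo67} for $\bar g$ yields points at which $u=|B|^2$ tends to its supremum, $|du|\to0$,
and the $\bar g$-Hessian of $u$ is at most $o(1)$. The two Hessians of $u$ differ by $O(|du|)$. Hence $\sup u=0$.
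\end{proof}

\subsection{Local estimates}
The universal cover $\tilde M$ has infinite injectivity radius. So it has harmonic charts of uniform size in which
$\bar g$ is bounded in $W^{2,s}$ for each $s<\infty$, and in $C^{2,\alpha}$ if $\nabla\Ric$ is bounded
\cite{JK82,And90}. As in \cite{HJ22}, H\"older norms are measured in these charts. Put
\[
 [f]_x=\big(\av_{B(x,1)}|f|^q\big)^{1/q}.
\]

\begin{lem}\label{local}
Let $s\in\{p,q\}$. If $h\in W^{2,p}_{\rm loc}$ and $Lh\in L^s_{\rm loc}$, then $h\in W^{2,s}_{\rm loc}$ and
\[
 \big(\av_{B(x,1)}|h|_{C^2}^s\big)^{1/s}\lesssim\big(\av_{B(x,4)}|Lh|^s\big)^{1/s}+\big(\av_{B(x,4)}|h|^p\big)^{1/p}.
\]
Moreover $\|h\|_{C^{1,\alpha}}\lesssim\sup_x[\,|h|_{C^2}]_x$.
\end{lem}

\begin{proof}
On $\tilde M$ the interior $W^{2,s}$-estimates and the Sobolev embedding hold with uniform constants. It therefore
suffices to show, for a function $F\geq0$ on $M$ with lift $\tilde F$, that
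\[
 \av_{B(x,1)}F\lesssim\int_{B(\tilde x,3)}\tilde F,\qquad\int_{B(\tilde x,4)}\tilde F\lesssim\av_{B(x,4)}F .
\]
Let $k$ be the number of deck transformations which move $\tilde x$ by less than $2$. The projection
$B(\tilde x,1)\to B(x,1)$ is at most $k$-to-one, so $k\gtrsim1/v(x)$. Each point of $B(x,1)$ has at least $k$
lifts in $B(\tilde x,3)$. This gives the first inequality.

For $y\in B(x,4)$, choose a measurable lift of $B(y,1)$ inside a unit ball about a lift of $y$. Its translates are
disjoint. So $y$ has at most $\vol\,B(\tilde x,5)/v(y)$ lifts in $B(\tilde x,4)$, and the second inequality follows from \eqref{BG}.
\end{proof}

\section{Integral inequalities}\label{integral}

\subsection{An algebraic inequality}
Let $H$ be a symmetric endomorphism of $\mathbb R^n$ with Hilbert--Schmidt norm $1$. Let $T_{ijk}$ be a tensor which is symmetric in $i,j$,
and let $\nu$ be a vector. Summing over repeated indices, put
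\[
 Y_k=H_{ij}T_{ijk},\qquad X_k=H_{ij}T_{ikj},\qquad V=Y-\theta X-\kappa H^2\nu .
\]
With $\sigma=2-\theta$ and $\mathcal B(T)=|T|^2-\theta\,T_{ijk}T_{ikj}$, define
\[
 G=\mathcal B(T)+\sigma+\kappa|H\nu|^2-\kappa\la X,\nu\ra+\la(p-2)Y-m\nu,V\ra .
\]

\begin{lem}\label{algebra}
There is $\delta_0=\delta_0(n)\in(0,1]$ such that $G+\delta\la\nu,V\ra\geq\theta\delta/2$ whenever $|\nu|\leq1$ and
$0<\delta\leq\delta_0$.
\end{lem}

\begin{proof}
The quadratic form $\mathcal B$ is non-negative since $\theta\leq1$. For a vector $\xi$, put
$S_{ijk}=-(H_{ki}\xi_j+H_{kj}\xi_i)$. Then
\begin{gather*}
 T_{ijk}S_{ijk}=-2\la X,\xi\ra,\qquad T_{ikj}S_{ijk}=-\la X+Y,\xi\ra,\\
 |S|^2=2|\xi|^2+2|H\xi|^2,\qquad S_{ijk}S_{ikj}=|\xi|^2+3|H\xi|^2 .
\end{gather*}
So $\mathcal B(T-S)\geq0$ reads
\begin{equation}\label{tangent}
 \mathcal B(T)\geq-2\sigma\la X,\xi\ra+2\theta\la Y,\xi\ra-\sigma|\xi|^2-(2-3\theta)|H\xi|^2 .
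\end{equation}

By \eqref{param} we have $m\theta=\kappa+2\sigma$ and $(p-2)\theta^2=\kappa+2\sigma-2\theta^2$. Put $\gamma=1$ if
$n=3,4$, and $\gamma=(4-2\theta-2\theta^2)/(4-\theta-2\theta^2)$ if $n\geq5$. In all cases $0<\gamma\leq1$ and
$(p-2)\theta^2\gamma=2\sigma-2\theta^2$. Define vectors $s,\xi,\zeta$ by
\[
 V=\theta(\nu+\gamma s),\qquad\xi=\nu+s,\qquad\zeta=2\theta\xi+(p-2)V .
\]
These relations give
\[
 \theta\zeta=2\sigma\xi+\kappa\nu=m\theta\nu+2\sigma s .
\]

Insert \eqref{tangent} into $G$. The terms which contain $X$ or $Y$ explicitly add up to
$\la\zeta,Y-\theta X\ra=\la\zeta,V+\kappa H^2\nu\ra$. Since
$\la\zeta-m\nu,V\ra=2\sigma\la s,\nu\ra+2\sigma\gamma|s|^2$, we obtain
\begin{gather*}
 G\geq\sigma(1-|\nu|^2)+\sigma(2\gamma-1)|s|^2+P,\\
 P=\kappa n|H\nu|^2+\frac{2\sigma\kappa}\theta\la Hs,H\nu\ra-(2-3\theta)|H\nu+Hs|^2 .
\end{gather*}
If $n=3,4$, then $P=(3\theta-2)|H\xi|^2\geq0$ and $\sigma(2\gamma-1)\geq1$. If $n\geq5$, then $\kappa=\theta=4/n\leq4/5$.
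Completing the square and using $|Hs|\leq|s|$,
\[
 P=(2+3\theta)|H\nu|^2+4\theta\la Hs,H\nu\ra-(2-3\theta)|Hs|^2\geq-\frac{4-5\theta^2}{2+3\theta}|s|^2 .
\]
Moreover
\[
 \sigma(2\gamma-1)-\frac{4-5\theta^2}{2+3\theta}
 =\frac{4\theta(2-\theta-\theta^2-\theta^3)}{(4-\theta-2\theta^2)(2+3\theta)}>0 ,
\]
because $\theta+\theta^2+\theta^3\leq1.952$.

Thus in every dimension $G\geq\sigma(1-|\nu|^2)+c_1|s|^2$ for some $c_1=c_1(n)>0$. As $\sigma\geq1\geq\theta\delta$,
\[
 G+\delta\la\nu,V\ra\geq\sigma(1-|\nu|^2)+\theta\delta|\nu|^2+c_1|s|^2-\theta\delta|s|
 \geq\theta\delta-\frac{\theta^2\delta^2}{4c_1}.
\]
We may take $\delta_0=\min\{1,2c_1\}$.
\end{proof}

Condition \eqref{hyp} becomes weaker as $\delta$ decreases. So we assume $\delta\leq\delta_0$ from now on. We also assume that
$\eps/\delta$ is smaller than a suitable constant depending on $n$ and $\alpha$.

\subsection{Weighted $L^p$-norms}
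Fix $x\in M$ and put
\[
 \rho=b^{-1}\log\cosh(br_x),\qquad\nu=\nabla\rho,\qquad\psi=\psi_x=e^{-a\rho}.
\]
Then $|\nu|\leq1$, $\nabla\psi=-a\psi\nu$, and $e^{-ar_x}\leq\psi\leq2^ae^{-ar_x}$. Hessian comparison gives
$\nabla^2\cosh(br_x)\leq b^2\cosh(br_x)\bar g$ off the cut locus, that is,
\begin{equation}\label{hess}
 \nabla^2\rho\leq b(\bar g-d\rho\otimes d\rho).
\end{equation}
The function $\rho$ is locally semiconcave, so the singular part of its distributional Hessian is non-positive.
Hence \eqref{hess} holds on $M$ in the sense of measures.

Define
\[
 \|f\|_{p,x}=\Big(\frac1{v(x)}\int_M\psi_x|f|^p\Big)^{1/p}.
\]
In this section we abbreviate it by $\|f\|$. Raise the estimate of Lemma \ref{local} with $s=p$ to the $p$-th power, and
integrate it against $\psi$ over the center of the balls. Both $\psi$ and $v$ vary by bounded factors over bounded
distances. So Fubini's theorem gives
\begin{equation}\label{CZ}
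 \big\|\,|h|_{C^2}\big\|\lesssim\|Lh\|+\|h\|\qquad(h\in W^{2,p}_{\rm loc}).
\end{equation}

The trace and the divergence will be handled by the following estimate.

\begin{lem}\label{easy}
Let $\mathcal S\geq m$ be a field of symmetric endomorphisms of a tensor bundle. Let $\omega$ be a smooth section on a
compact smooth domain which vanishes on the boundary. If $\nabla^*\nabla\omega+\mathcal S\omega=\dv F_1+F_2$, then
$\|\omega\|\lesssim\|F_1\|+\|F_2\|$.
\end{lem}

\begin{proof}
Test the equation with $\psi|\omega|^{p-2}\omega$. The left side is at least
\[
 \int\psi|\omega|^{p-2}\Big(|\nabla\omega|^2+(p-2)\big|\nabla|\omega|\big|^2-m|\omega|\big|\nabla|\omega|\big|+m|\omega|^2\Big).
\]
We have $|\nabla|\omega||\leq|\nabla\omega|$, and $m<4(p-1)$ by \eqref{param}. So this integral is
$\gtrsim\int\psi|\omega|^{p-2}(|\nabla\omega|^2+|\omega|^2)$. After an integration by parts, the right side is
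$\lesssim\int\psi|\omega|^{p-2}(|F_1|+|F_2|)(|\nabla\omega|+|\omega|)$. The inequalities of Young and H\"older finish the proof.
\end{proof}

\begin{prop}[The weighted estimate]\label{weighted}
For every smooth compactly supported symmetric $2$-tensor $h$ and every $\lambda\in[0,m+3]$,
\[
 \big\|\,|h|_{C^2}\big\|\lesssim\delta^{-1}\|(L+\lambda)h\| .
\]
\end{prop}

\begin{proof}
Put $f=(L+\lambda)h$. By \eqref{CZ} it suffices to bound $\|h\|$. Lemma \ref{easy} gives $\|\tr h\|\lesssim\|f\|$, so we may assume
that $h$ is trace-free.

\medskip\noindent\textbf{Step 1 (The divergence):}
Let $\omega_j=\nabla_ih_{ij}$. In constant curvature $-1$ one has $\dv\circ L=(\nabla^*\nabla+m)\circ\dv$. In general,
commuting the derivatives in \eqref{Lform} gives
\[
 (\nabla^*\nabla+m+\lambda)\omega=\dv(f+A*h)+A*\nabla h .
\]
By Lemma \ref{easy} and \eqref{CZ},
\begin{equation}\label{divbound}
 \|\omega\|\lesssim\|f\|+\eps\|h\| .
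\end{equation}

\medskip\noindent\textbf{Step 2 (Three vector fields):}
Let $N=|h|$. Where $N>0$, use the notation of Lemma \ref{algebra} with $H=h/N$ and $T_{ijk}=\nabla_kh_{ij}/N$.
Then $\nabla N=NY$. Consider the vector fields
\[
 (U_1)_k=h_{ij}\nabla_kh_{ij},\qquad(U_2)_k=h_{ij}\nabla_jh_{ik}-h_{kj}\omega_j,\qquad U_3=h^2\nu .
\]
By \eqref{Lform}, the Ricci identity and \eqref{hess}, respectively,
\begin{align}
 \dv U_1&=|\nabla h|^2-2N^2-\la Lh,h\ra+O(\eps N^2),\notag\\
 \dv U_2&=\nabla_kh_{ij}\nabla_jh_{ik}-|\omega|^2-nN^2+O(\eps N^2),\label{koiso}\\
 \dv U_3&\leq\la N^2X+h\omega,\nu\ra+b(N^2-|h\nu|^2).\notag
\end{align}
The second line is Koiso's identity. It uses that $h_{ij}[\nabla_k,\nabla_j]h_{ik}=-n|h|^2$ for trace-free $h$ in
constant curvature $-1$.

Put $U=U_1-\theta U_2-\kappa U_3=N^2V+\theta h\omega$. Since $\kappa\geq0$, $\theta n-2-\kappa=\sigma$ and
$\la Lh,h\ra\leq\la f,h\ra$, we get
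\[
 \dv U\geq N^2\big(\mathcal B(T)+\sigma+\kappa|H\nu|^2-\kappa\la X,\nu\ra\big)-CN\big(|f|+\eps N+|\omega|\big).
\]

\medskip\noindent\textbf{Step 3 (Integration):}
The function $\psi N^{p-2}$ is locally Lipschitz, with gradient $\psi N^{p-2}((p-2)Y-a\nu)$ where $N>0$. We test the
last inequality with it. This is legitimate, since \eqref{hess} is only paired with the non-negative Lipschitz tensor
$\psi N^{p-2}h^2$, and the set $\{N=0\}$ does not contribute. As $a=m-\delta$, the result is
\[
 \int\psi N^p\big(G+\delta\la\nu,V\ra\big)\lesssim\int\psi N^{p-2}\Big(N|f|+\eps N^2+|\omega|(N+|\nabla h|)\Big).
\]
Lemma \ref{algebra}, H\"older's inequality, \eqref{CZ} and \eqref{divbound} now give
\[
 \delta\|h\|^2\lesssim\|f\|\,\|h\|+\|f\|^2+\eps\|h\|^2 .
\]
The last term is absorbed because $\eps/\delta$ is small. Hence $\|h\|\lesssim\delta^{-1}\|f\|$.
\end{proof}

\section{Invertibility of $L$}\label{invert}

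Let $L^p_\psi$ be the space of symmetric $2$-tensors $f$ with $\|f\|_{p,x}<\infty$. Let $W^{2,p}_\psi$ be the space of those $h$ for which
$\|\,|h|_{C^2}\|_{p,x}<\infty$. These spaces do not depend on $x$, although their norms do.

\begin{prop}\label{iso}
The operator $L:W^{2,p}_\psi\to L^p_\psi$ is an isomorphism. For $h=L^{-1}f$ and every $x\in M$,
\begin{equation}\label{pointwise}
 \big\|\,|h|_{C^2}\big\|_{p,x}\lesssim\delta^{-1}\|f\|_{p,x},\qquad
 [\,|h|_{C^2}]_x\lesssim\sup_{y\in B(x,5)}[f]_y+\|h\|_{p,x}.
\end{equation}
\end{prop}

\begin{proof}
Average the lift of $r_x$ to $\tilde M$ with a normalized smooth radial kernel of compact support. This gives a smooth proper function
on $M$ with bounded gradient and Hessian. Cutting off with it shows that smooth compactly supported tensors are dense
in $W^{2,p}_\psi$. So Proposition \ref{weighted} holds on $W^{2,p}_\psi$. By the method of continuity, it suffices to show
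that $L+m+3$ has dense range.

By \eqref{Lform}, $L+m+3=\nabla^*\nabla+\mathcal S$ with $\mathcal S\geq m$. For smooth compactly supported $f$, solve
$(L+m+3)h_j=f$ with zero boundary values on an exhaustion of $M$ by compact smooth domains. (If $M$ is closed, solve on $M$.)
The $h_j$ are bounded in $L^p_\psi$ by Lemma \ref{easy}. A weak limit is a smooth solution on $M$, and it belongs
to $W^{2,p}_\psi$ by \eqref{CZ}.

The second estimate in \eqref{pointwise} follows from Lemma \ref{local}.
\end{proof}

Our version of the hybrid norms of \cite{Tian,HJ22} is
\[
 \|f\|_0=\sup_x\,[f]_x+\sup_x\|f\|_{p,x},\qquad\|h\|_2=\big\|\,|h|_{C^2}\big\|_0 .
\]
Proposition \ref{iso} and Lemma \ref{local} show that
\begin{equation}\label{hybrid}
 \|L^{-1}f\|_2\lesssim\delta^{-1}\|f\|_0,\qquad\|h\|_{C^{1,\alpha}}\lesssim\|h\|_2 .
\end{equation}

\section{Proof of the pinching theorem}\label{pinching}

We prove a slightly stronger form of Theorem \ref{main}.

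\begin{thm}\label{full}
Theorem \ref{main} remains true if ii) is replaced by the condition $\|E\|_{p,x}\leq\eps$ for all $x\in M$.
\end{thm}

Since $|E|\lesssim\eps$ and $p\geq2$, condition \eqref{hyp} implies $\|E\|_{p,x}\lesssim\eps$. So Theorem \ref{main} follows after
adjusting the constants.

\begin{proof}
If $h$ and $k$ are small in $C^1$, then \eqref{Q} gives the pointwise bound
\[
 |Q(h)-Q(k)|\lesssim\|h-k\|_{C^1}|h|_{C^2}+(\|h\|_{C^1}+\|k\|_{C^1})|h-k|_{C^2}.
\]
Therefore
\begin{equation}\label{lip}
 \|Q(h)-Q(k)\|_0\lesssim(\|h\|_2+\|k\|_2)\|h-k\|_2 .
\end{equation}
Consider the map $\Psi(h)=-2L^{-1}(E+Q(h))$ on the Banach space defined by $\|\cdot\|_2$. As $\|E\|_0\lesssim\eps$, \eqref{hybrid} gives
$\|\Psi(0)\|_2\leq C_1\eps/\delta$. On the ball of radius $2C_1\eps/\delta$, the Lipschitz constant of $\Psi$ is
$\lesssim\eps/\delta^2$, and hence at most $1/2$ if $c$ is small. So $\Psi$ has a fixed point $h$ in this ball.

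The metric $g_0=\bar g+h$ solves $\Phi(g_0)=0$, and $\|h\|_{C^{1,\alpha}}\lesssim\eps/\delta$. The equation is a strongly elliptic
quasilinear system, so $g_0$ is smooth. By Lemma \ref{detect}, it is Einstein.

The Weyl tensor $W$ of $g_0$ satisfies $|W|\lesssim\eps+|h|_{C^2}$, and thus $[W]_x\lesssim\eps/\delta$. Since $g_0$ is Einstein,
$|\nabla^*\nabla W|\lesssim(1+|W|)|W|$ with respect to $g_0$. On $\tilde M$ the metric $g_0$ is uniformly equivalent to
$\bar g$, and $q>n/2$. Moser iteration therefore gives $|W|\lesssim\eps/\delta$, which is the curvature bound.

Finally assume $|\nabla\Ric(\bar g)|\leq\Lambda$. By interpolation, $\|E\|_{C^{0,\alpha}}\leq C(n,\alpha,\Lambda)\eps^{1-\alpha}$. We read
$Lh+2Q(h)=-2E$ as a linear system for $h$. In harmonic charts it is strongly elliptic, with coefficients bounded
in $C^{0,\alpha}$. The Schauder estimates give the $C^{2,\alpha}$-bound.
\end{proof}

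\begin{proof}[Proof of Corollary \ref{logcor}]
Let $\eps=c\,\Theta^{-5/2}$ and $\delta=1/\Theta$. By \eqref{BG},
\[
 \frac1{v(x)}\int_Me^{-(m-\delta)r_x}\lesssim\sum_{k\geq0}e^{-(m-\delta)k}\min\{e^{mbk},e^\Theta\}\lesssim\Theta .
\]
So Theorem \ref{main} applies, for $\alpha=1/2$, with $C\eps\Theta^{1/2}=Cc\,\delta^2$ in place of $\eps$. If $c$ is small, the
resulting metric is negatively curved.
\end{proof}

\section{Counterexamples}\label{counter}

To exclude nearby Einstein metrics we need the local rigidity theorem of Koiso with a uniform constant.

\begin{lem}\label{rigid}
There is $\eta_0=\eta_0(n,\alpha)>0$ such that the following holds for every closed hyperbolic $n$-manifold $(M,g)$. If
$\Ric(g_0)=-mg_0$ and $\|g_0-g\|_{C^{1,\alpha}}\leq\eta_0$, then $g_0=\phi^*g$ for a diffeomorphism $\phi$ homotopic to the identity.
\end{lem}

\begin{proof}
For a small vector field $Z$, consider the tension field of the map $\exp Z:(M,g_0)\to(M,g)$, transported back to $TM$.
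It depends smoothly on $(Z,g_0)\in C^{2,\alpha}\times C^{1,\alpha}$ with values in $C^{0,\alpha}$, with bounds independent of $M$.
Its derivative in $Z$ at $(0,g)$ is $-(\nabla^*\nabla+m)$. This operator has a uniformly bounded inverse, by the maximum
principle and the Schauder estimates. The implicit function theorem gives a harmonic map $\phi=\exp Z$ with
$\|Z\|_{C^{2,\alpha}}\lesssim\eta_0$. It is a smooth diffeomorphism.

Write $g_1=\phi_*g_0=g+k$, so that $|k|\lesssim\eta_0$. The identity $(M,g_1)\to(M,g)$ is harmonic, which means that the DeTurck vector
field of $g_1$ relative to $g$ vanishes. As $g_1$ is Einstein, it solves the Ricci--DeTurck equation
$\frac12Lk+Q'(k)=0$. Here $L$ refers to $g$, and $Q'$ has the same form as $Q$ in \eqref{Q}. Integration by parts gives
\[
 \int\la Lk,k\ra\lesssim\eta_0\int|\nabla k|^2 .
\]
On the other hand, integrating \eqref{koiso} shows $\int|\nabla k^\circ|^2\geq n\int|k^\circ|^2$ for the trace-free part $k^\circ$ of $k$.
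Since $n>2$, \eqref{Lform} yields $\int\la Lk,k\ra\gtrsim\int(|\nabla k|^2+|k|^2)$. Thus $k=0$ if $\eta_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
\textbf{Step 1 (The deformation):}
Let $(M,g)$ be a closed hyperbolic manifold. Suppose that it contains a primitive closed geodesic $\gamma$ of length $\ell$ with an embedded
tubular neighborhood of radius $N+2$. In the tube,
$g=dr^2+\cosh^2\!r\,dt^2+\sinh^2\!r\,g_{S^{n-2}}$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ which equals $1$ on $(-\infty,0]$ and $0$ on
$[1,\infty)$. Put $\varphi(r)=\eta\chi((r-1)/N)$, and replace $g$ in the tube by
\[
 \bar g=dr^2+e^{2\varphi(r)}\cosh^2\!r\,dt^2+\sinh^2\!r\,g_{S^{n-2}} .
\]
This is compatible with the holonomy of $\gamma$. We have $\|\bar g-g\|_{C^3}\lesssim\eta$, uniformly in $N\geq1$. Fix
$\eta=\eta(n,\alpha)\in(0,1/2)$ so that $\|\bar g-g\|_{C^{1,\alpha}}\leq\eta_0/2$.

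The curvature operator of $\bar g$ is diagonal. Its eigenvalues are the sectional curvatures
\[
 -1-2\varphi'\tanh r-\varphi''-(\varphi')^2,\qquad-1-\varphi'\coth r,\qquad-1 .
\]
Hence $|\sec+1|$, $|E|$ and $|\nabla\Ric|$ are $\lesssim1/N$. The tensor $E$ is supported in $\Omega=\{r\leq N+1\}$, and
$\vol(\Omega)\lesssim\ell e^{mN}$.

For large $N$, the metric $\bar g$ is negatively curved, and $\gamma$ is a $\bar g$-geodesic of length $e^\eta\ell$. So $\gamma$ is
$\bar g$-shortest in its free homotopy class. If $\Ric(g_0)=-mg_0$ and $g_0$ is sufficiently $C^{1,\alpha}$-close to $\bar g$, then by
Lemma \ref{rigid} this class contains a loop of $g_0$-length $\ell$. This forces $\sup|g_0-\bar g|\geq1-e^{-2\eta}$, and the existence of $c_0$ follows.
It remains to choose $M$ and $\gamma$.

\medskip\noindent\textbf{Step 2 (Proof of a)):}
Fundamental groups of closed hyperbolic manifolds are residually finite. So there is such a manifold with $\inj\geq2$. Fix a
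primitive element $\gamma$ of its fundamental group $\Gamma$. The centralizer of $\gamma$ is $\la\gamma\ra$. If $u\notin\la\gamma\ra$, then the
commutator $[u,\gamma]$ survives in a finite quotient of $\Gamma$. The preimage of the centralizer of the image of $\gamma$ is then a
subgroup of finite index which contains $\gamma$ but not $u$. Only finitely many double cosets of $\la\gamma\ra$ move the
axis of $\gamma$ to within distance $2N+4$ of itself. Hence for every $N$ there is a finite cover $M$ as in Step 1, with $\ell$ independent
of $N$.

As $\bar g\geq g$, we have $\inj(\bar g)\geq1$. Now apply \eqref{BG} to $\bar g$, for which $b-1\lesssim1/N$. It gives
\[
 \int_Me^{-mr_x}|E|^2\lesssim\frac1{N^2}\Big(\int_{B(x,N)}e^{-mr_x}+e^{-mN}\vol(\Omega)\Big)\lesssim\frac{N+\ell}{N^2}.
\]
This is at most $\eps^2$ for large $N$.

\medskip\noindent\textbf{Step 3 (Proof of b)):}
Fix $N$ so large that the curvature conditions hold and that $\tau mb\leq m-\delta$. There are closed hyperbolic $n$-manifolds with
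arbitrarily short closed geodesics \cite{BT11}. If $\ell$ is small in terms of $N$, then by the pigeonhole principle for the rotational part,
some nontrivial power of $\gamma$ moves all points of the $(N+2)$-neighborhood of its axis by less than the Margulis constant. By the Margulis
lemma, the tube of radius $N+2$ is then embedded.

We have $\int|E|^2\leq C(N)\ell$. Let $x_0\in\gamma$ and $t=d(x,x_0)$. Then $v(x_0)\gtrsim\ell$, so $v(x)\gtrsim\ell e^{-mbt}$ by \eqref{BG}. Since
$r_x\geq t-N-3$ on $\Omega$,
\[
 v(x)^{-\tau}\int_Me^{-(m-\delta)r_x}|E|^2\leq C(N)\,\ell^{1-\tau}e^{(\tau mb-m+\delta)t}\leq C(N)\,\ell^{1-\tau}.
\]
It remains to let $\ell\to0$.
\end{proof}

\section{Cusps and tubes}\label{necks}

In this section the constants may also depend on $\delta$ and $D$.

\subsection{Necks and their norms}
Let $(F,g_F)$ be a closed flat $m$-manifold and let $R\in\mathbb N\cup\{\infty\}$. On $F\times[0,R]$, which means $F\times[0,\infty)$ if $R=\infty$,
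consider the hyperbolic metric $g_c=dr^2+e^{-2r}g_F$. Put $A_j=F\times[j,j+1]$ for $0\leq j<R$.

\begin{definition}\label{neck}
A closed set $U\subset M$ is an \emph{$(\eps,D)$-neck} if the following holds.
\begin{enumerate}[i)]
\item $U$ consists of an embedded copy of $F\times[0,R]$ and, if $R<\infty$, of a compact \emph{cap} attached along
$F\times\{R\}$. Moreover $\partial U=F\times\{0\}$.
\item The diameters of $(F,g_F)$ and of the cap are at most $D$.
\item There are numbers $\eps_j\geq0$ with $\sum\eps_j\leq\eps$ such that on $A_j$, with respect to $g_c$,
\[
 |\bar g-g_c|_{C^2}\leq\eps_j+e^{j-R},\qquad|E|\leq\eps_j .
\]
\end{enumerate}
\end{definition}

The term $e^{j-R}$ vanishes for cusps. It accommodates hyperbolic tubes in dimension three, whose metric differs from $g_c$ by
$O(e^{-2s})$ at distance $s$ from the core. In that case the cap is a tube of fixed radius.

A \emph{trivial Einstein variation} is a tensor $u=e^{-2r}u_0$, where $u_0$ is a parallel trace-free symmetric $2$-tensor on $F$. Using $g_c$, define
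\[
 [f]_j=\big(\av_{A_j}|f|^q\big)^{1/q},\qquad[h]_{2,j}=[\,|h|_{C^2}]_j,\qquad d_j(h)=\min_u\,[h-u]_{2,j},
\]
where $u$ ranges over the trivial Einstein variations. The set $A_j$ has bounded diameter, and its volume is comparable to $v(x)$ for
$x\in A_j$. The Sobolev embedding on the lift of $A_j$ gives $\sup_{A_j}(|h|+|\nabla h|)\lesssim[h]_{2,j}$.

Let $M_0$ be the complement of the interiors of the necks. We replace the hybrid norms by
\begin{align*}
 \|f\|_0'&=\sup_{x\in M}\,[f]_x+\sup_{x\in M_0}\|f\|_{p,x}+\sup_U\sum_j[f]_j,\\
 \|h\|_2'&=\sup_{x\in M}\,[\,|h|_{C^2}]_x+\sup_{x\in M_0}\big\|\,|h|_{C^2}\big\|_{p,x}+\sup_U\sum_jd_j(h).
\end{align*}

\subsection{The a priori estimate}

\begin{prop}\label{neckest}
If $\eps$ is sufficiently small, then $\|L^{-1}f\|_2'\lesssim\|f\|_0'$.
\end{prop}

\begin{proof}
Assume $\|f\|_0'\leq1$ and let $h=L^{-1}f$. At points of $M_0$ the required bounds follow from \eqref{pointwise}. Fix a neck $U$ and put
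\[
 H_j=[h]_{2,j},\qquad\mathcal H=\sup_{x\in U}\,[\,|h|_{C^2}]_x,\qquad\varphi_j=[f]_j+(\eps_j+e^{j-R}+e^{-j})H_j .
\]
Let $x_0\in\partial U$ and $t=d(x,x_0)$. Then $\psi_x\lesssim e^{at}\psi_{x_0}$ and $v(x_0)\lesssim e^{mbt}v(x)$. Also $t\leq r+C$ on $F\times[0,R]$,
because the errors in iii) are summable. So \eqref{pointwise} gives the crude bounds
\begin{equation}\label{crude}
 [\,|h|_{C^2}]_x\lesssim e^{\mu t},\qquad H_j\lesssim e^{\mu j},\qquad\text{where }\mu=(a+mb)/p<m .
\end{equation}

\medskip\noindent\textbf{Step 1 (Averaging):}
By Bieberbach's theorems, $F$ has a normal torus cover of bounded degree, and hence of bounded diameter. Let $\hat h$ be the average of $h$ under the
translations of this torus. It descends to $F\times[0,R]$. Averaging commutes with the operator $L_c$ of $g_c$, and it does not increase $[\cdot]_j$.

By iii) we have $[L_ch]_j\lesssim\varphi_j$, and so $[L_c\hat h]_j\lesssim\varphi_j$. The tori in the cover of $A_j$ have diameter
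$\lesssim e^{-j}$, whence $|h-\hat h|\lesssim e^{-j}H_j\leq\varphi_j$ on $A_j$. The interior estimates for $L_c$ give
\begin{equation}\label{osc}
 [h-\hat h]_{2,j}\lesssim\varphi_{j-1}+\varphi_j+\varphi_{j+1}\qquad(1\leq j\leq R-2).
\end{equation}

Split $\hat h$ into its tangential trace-free part, its mixed part, and its part in the span of $g_c$ and $dr^2$. In the
orthonormal frame $\partial_r,e^r\partial_i$, formula \eqref{Lform} shows that $L_c$ acts on the components of these parts by
\[
 y\mapsto-y''+my'+\mu_0y,\qquad\mu_0=0,\ n,\ 2m\ \text{ respectively}.
\]
The characteristic roots satisfy $z_+\geq m$. Moreover $z_-=0$ in the first case, and $z_-\leq-1$ in the other two.

Put $w=y'-z_-y$. Then $z_+w-w'$ is a component of $L_c\hat h$. We integrate this equation backwards from $r=R$. If $R<\infty$, the
boundary value is $\lesssim H_{R-1}\lesssim\varphi_{R-1}$. If $R=\infty$, there is no boundary term by \eqref{crude}. Hence
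\begin{equation}\label{w}
 \sup_{[j,j+1]}|w|\lesssim\sum_{i\geq j}e^{m(j-i)}\varphi_i .
\end{equation}
Next we integrate $y'-z_-y=w$ forwards from $r=J$, for an integer $J\geq30$ to be chosen below. The equations then also bound $y'$ and $y''$.
Together with \eqref{crude} and \eqref{osc}, this yields
\begin{equation}\label{growth}
 H_j\lesssim e^{\mu J}+\sum_{i\geq J}\min\{1,e^{m(j-i)}\}\varphi_i\qquad(j\leq R-2),
\end{equation}
with a constant independent of $J$.

\medskip\noindent\textbf{Step 2 (Boundedness in a cusp):}
Let $R=\infty$. For $k\in\mathbb N$ put $\varpi_j=e^{-\mu\max\{j-k,0\}}$. Then $\mathcal H_k=\sup_j\varpi_jH_j$ is finite by \eqref{crude}.
Since $\varpi_j\min\{1,e^{m(j-i)}\}\leq\varpi_i$, \eqref{growth} gives
\[
 \mathcal H_k\lesssim e^{\mu J}+(\eps+e^{-J})\mathcal H_k .
\]
For large $J$ and small $\eps$ the last term is absorbed. Letting $k\to\infty$, we find $\mathcal H\lesssim1$.

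\medskip\noindent\textbf{Step 3 (Boundedness in a tube):}
Let $R<\infty$, so that $\mathcal H<\infty$. If $R\leq3J$, then $\mathcal H\lesssim e^{3\mu J}$ by \eqref{crude}. So assume $R>3J$. By \eqref{growth},
\begin{equation}\label{outer}
 H_j\lesssim e^{\mu J}+(\eps+e^{-J})\mathcal H\qquad(j\leq R-J+20).
\end{equation}
Let $\chi$ be a cut-off function which vanishes for $r\leq R-J$ and outside $U$, and which equals $1$ for $r\geq R-J+1$ and on the cap.
Then $L(\chi h)-\chi f$ is supported in $A_{R-J}$ and is pointwise $\lesssim H_{R-J}$.

Let $x$ be a point of the cap, or a point with $r\geq R-J+10$. The support of $\chi$ lies in $B(x,J+C)$. Since $mb-a\leq5/4$, \eqref{BG} gives
$v(x)^{-1}\int_{B(x,J+C)}\psi_x\lesssim e^{3J/2}$. As $p\geq2$, it follows that
\[
 \|L(\chi h)\|_{p,x}\lesssim e^{3J/4}(1+H_{R-J}).
\]
Apply \eqref{pointwise} to $\chi h$, which agrees with $h$ on $B(x,6)$. We obtain the same bound for $[\,|h|_{C^2}]_x$.
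The remaining points of $U$ are covered by \eqref{crude} and \eqref{outer}. Altogether,
\[
 \mathcal H\lesssim e^{3J/4}\big(e^{\mu J}+(\eps+e^{-J})\mathcal H\big).
\]
Choose first $J$ large and then $\eps\leq e^{-J}$. This gives $\mathcal H\lesssim1$.

\medskip\noindent\textbf{Step 4 (Summability):}
We now know that $\sum\varphi_j\lesssim1$. By \eqref{w}, $\sum_j\sup_{[j,j+1]}|w|\lesssim1$. If $z_-\leq-1$, integration from $r=0$ gives the same
bound for $y$, and hence for $y'$. If $z_-=0$, then $y'=w$. In both cases the differential equation gives $\sum_j[y'']_j\lesssim1$.

Let $u_j$ be the trivial Einstein variation which agrees at $r=j$ with the tangential trace-free part of $\hat h$. The preceding bounds show that
$\sum_j[\hat h-u_j]_{2,j}\lesssim1$. We combine this with \eqref{osc}, and use $\mathcal H\lesssim1$ on the first and the last of the sets $A_j$. The result is $\sum_jd_j(h)\lesssim1$.
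\end{proof}

\begin{proof}[Proof of Theorem \ref{cusps}]
The hypotheses give $\|E\|_0'\lesssim\eps$. By Proposition \ref{neckest}, the proof of Theorem \ref{full} applies once we know \eqref{lip} for the
primed norms. Only the sums over the necks require a new argument.

With the norms $[\cdot]_{2,j}$ and $[\cdot]_j$, the map $Q$ is smooth near $0$ on each $A_j$. Its second derivative is uniformly bounded, and
$DQ(0)=0$. The same holds for the corresponding map $Q_c$ of $g_c$. By iii) and \eqref{Q},
\[
 [(DQ-DQ_c)(h)k]_j\lesssim(\eps_j+e^{j-R})[h]_{2,j}[k]_{2,j}.
\]
If $u$ is a small trivial Einstein variation, then $g_c+u$ is hyperbolic, and $u$ is annihilated by $L_c$ and by the Bianchi operator of $g_c$.
So $Q_c(u)=0$. Consequently $DQ_c(u)u'=0$ for every trivial Einstein variation $u'$.

Choose $u$ and $u'$ realizing $d_j(h)$ and $d_j(k)$. Then
\[
 DQ_c(h)k=\big(DQ_c(h)-DQ_c(u)\big)k+DQ_c(u)(k-u'),
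\]
and therefore
\[
 [DQ(h)k]_j\lesssim d_j(h)\|k\|_2'+\|h\|_2'\,d_j(k)+(\eps_j+e^{j-R})\|h\|_2'\|k\|_2' .
\]
Summing over $j$ gives $\sum_j[DQ(h)k]_j\lesssim\|h\|_2'\|k\|_2'$. Integration along a segment yields \eqref{lip} for the primed norms.
\end{proof}

\end{document}
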